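\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\spa}{\operatorname{sp}}
\newcommand{\sla}{\operatorname{sl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\title{Extrinsic symplectic symmetric spaces\\ are quartic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a connected extrinsic symplectic symmetric space, of any
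codimension, is the graph of an explicit polynomial map of degree at most
four, and that its transvection group is nilpotent. For a full space, the
shape operators are simultaneously strictly triangular. Examples show that
degree four is needed and that no bound on the nilpotency class, or even on
the derived length, holds in all codimensions.
\end{abstract}

\tableofcontents

\section*{Introduction}

A submanifold of a Euclidean space is extrinsic symmetric when it is
invariant under the reflections in its normal spaces. Such submanifolds were
classified by Ferus \cite{F}, and Kath has developed a structure theory for
indefinite metrics \cite{K}. The same definition makes sense for a symplectic
submanifold of a symplectic vector space. It was introduced in that setting
by Cahen, Gutt, Richard and Schwachh\"ofer \cite{CGRS}.

These authors found the algebraic equation satisfied by the second
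fundamental form $\alpha$. They showed that every solution defines an orbit
of a group of affine transformations, which is an extrinsic symmetric space
provided that it is embedded. They constructed examples as intersections of
quadrics, and they settled the case of codimension $2$: there the space is
flat or all products of two shape operators vanish, and in both cases it is
the graph of a quadratic map. Krantz and Schwachh\"ofer \cite{KS} extended
the theory to immersions, characterized it locally by the parallelism of
$\alpha$, and proved existence and uniqueness of a full model. They remarked
that they knew no such immersion which is not an embedding. The strongest
general restriction that we know of is the theorem of Schwachh\"ofer
\cite{S} that the transvection group is solvable. According to \cite{S}, all
the examples then known, including those of Richard's thesis \cite{R} (which
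we have not consulted), have a $3$-step nilpotent transvection group.

In this paper we treat all codimensions. We prove that a connected extrinsic
symplectic symmetric space is the graph, over its tangent space at any point,
of the map
\[
  x\longmapsto \tfrac12\,\alpha(x,x)-\tfrac18\,\alpha\bigl(x,A_{\alpha(x,x)}x\bigr),
\]
where $A$ is the shape operator, and that every solution $\alpha$ of the
algebraic equation gives such a space. Thus the orbits of \cite{CGRS} are
always closed, embedded and diffeomorphic to a vector space, and the
immersions of \cite{KS} are always embeddings. We also prove that the
transvection group is nilpotent, of class at most $4p+1$ in codimension $2p$
whatever the dimension, and that all geodesics are polynomial curves of
degree at most $6$.

The degrees $4$ and $6$ are optimal. Already in codimension $4$ the
transvection group need not be $3$-step nilpotent, and its class and derived
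length are unbounded as $p$ grows. Our examples have class of order $\log p$;
we do not determine the exact growth between this and $4p+1$. Nor do we list
normal forms for $\alpha$, a problem which contains, through the examples of
\cite{CGRS}, that of arbitrary systems of quadratic forms.

In section~\ref{sec:def} we rewrite the equation on $\alpha$ as an identity
in a commutative algebra. Section~\ref{sec:ex} contains the examples. In
section~\ref{sec:one} we work out what the identity says about a single
tangent vector; this is the key computation. The main theorem follows in
section~\ref{sec:main}. In section~\ref{sec:shape} we extend to every
codimension the theorem of \cite{CGRS} on products of shape operators. The
solvability theorem of \cite{S} is not used.

\section{Definitions and basic identities}\label{sec:def}

Let $(V,\Omega)$ be a real symplectic vector space of dimension $2(n+p)$, and
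let $M\subset V$ be an embedded symplectic submanifold of dimension $2n$. For
$m\in M$, let $S_m$ be the affine map which fixes $m$ and whose linear part is
$-1$ on $T_mM$ and $+1$ on $(T_mM)^\perp$.

\begin{definition}[\cite{CGRS}]
$M$ is an \emph{extrinsic symplectic symmetric space} if $S_mM\subset M$ for
all $m\in M$. Two such spaces are \emph{isomorphic} if an affine symplectic
map carries one onto the other.
\end{definition}

We fix an orthogonal decomposition $V=T\oplus N$ into symplectic subspaces of
dimensions $2n$ and $2p$. Up to isomorphism, $0\in M$ and $T_0M=T$. A
symmetric bilinear map $\alpha:T\times T\to N$ determines shape operators
$A_\xi\in\spa(T)$ by $\Omega(A_\xi x,y)=\Omega(\alpha(x,y),\xi)$. We define a
commutative, nonassociative product on $V$ by
\[
  xy=\alpha(x,y),\qquad \xi x=x\xi=A_\xi x,\qquad \xi\eta=0
  \qquad(x,y\in T,\ \xi,\eta\in N).
\]
Then $\Omega(uv,w)$ is totally symmetric in $u,v,w\in V$. Call \emph{graded
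algebra} any finite dimensional commutative algebra $T\oplus N$ with
$TT\subset N$, $NT\subset T$ and $NN=0$; a product of subspaces always means
the linear span of the products. To give $\alpha$ is to give a graded algebra
structure on $V$ for which $\Omega(uv,w)$ is totally symmetric.

For $x\in T$ let $L_x$ be the multiplication by $x$; it is the operator
$\Lambda(x)$ of \cite{CGRS}. It lies in $\spa(V)$ and exchanges $T$ and $N$.
We extend $A_\xi$ by zero on $N$, so that it is the multiplication by $\xi$.
We write $x^{k+1}=L_x^kx$ and $\{a,b\}=ab+ba$. We say that $\alpha$ is
\emph{admissible} if
\begin{equation}\label{adm}
  L_{[L_y,L_z]x}=[[L_y,L_z],L_x]\qquad\text{for all }x,y,z\in T,
\end{equation}
that is, if every $[L_y,L_z]$ is a derivation of $V$. Let $X_z$ be the affine
symplectic vector field $v\mapsto L_zv+z$, and let $G_1$ be the connected
group of affine symplectic maps whose Lie algebra is generated by the $X_z$,
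$z\in T$. We shall use the following facts.

\begin{proposition}[{\cite[\S1]{CGRS}}]\label{known}
Let $M$ be a connected extrinsic symplectic symmetric space with $0\in M$ and
$T_0M=T$. Its second fundamental form $\alpha$ at $0$ is admissible, and
$M=G_1\cdot0$. The restriction of $G_1$ to $M$ is the transvection group of
$M$. The geodesics through $0$ are the curves $\exp(tX_z)\cdot0$, and the
curvature at $0$ is $R(y,z)=[L_y,L_z]|_T$.
\end{proposition}

The space $M$ is \emph{full} if it lies in no proper affine subspace. This is
equivalent to $TT=N$ \cite[\S5]{KS}.

In any graded algebra put, for arguments in $T$, for $\xi\in N$ and with
$D=[L_y,L_z]$,
\begin{align*}
  E(y,z;a,b)&=D(ab)-(Da)b-a(Db),\\
  \Phi(a,b,c;d)&=a((bc)d)+b((ac)d)+c((ab)d),\\
  B_\xi(a,b)&=\bigl(\{A_\xi,A_{ab}\}+\{L_a,L_{\xi b}\}+\{L_b,L_{\xi a}\}\bigr)\big|_T .
\end{align*}
Expanding $E$ into its six terms, one finds
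\begin{equation}\label{EPhi}
  E(y,z;a,b)=\Phi(y,a,b;z)-\Phi(z,a,b;y).
\end{equation}
So $E=0$ if and only if $\Phi$ is symmetric in all four arguments. This is in
turn equivalent to $\Phi(x,x,x;y)=\Phi(x,x,y;x)$, since the latter equality
says that $4\Phi(x,x,x;y)$ is the derivative of $\Phi(x,x,x;x)$ in the
direction $y$. Written out, it is
\begin{equation}\label{I}
  3\,x(x^2y)=x^3y+2\,x(x(xy))\qquad(x,y\in T).
\end{equation}
Imposed on all elements of a commutative algebra, \eqref{I} is the identity
of the Lie triple, or almost Jordan, algebras studied by Osborn \cite{O}.

What is particular to our situation is the form $\Omega$. We have
\[
  E(y,z;x,x)=y(zx^2)-z(yx^2)-2\,x(y(zx))+2\,x(z(yx)).
\]
The symmetry of $\Omega(uv,w)$ and the skewness of the multiplications give
\begin{align*}
  \Omega(y(zx^2),\xi)&=-\Omega(A_{x^2}A_\xi y,z),&
  \Omega(z(yx^2),\xi)&=\Omega(A_\xi A_{x^2}y,z),\\
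  \Omega(x(y(zx)),\xi)&=\Omega(L_xL_{\xi x}y,z),&
  \Omega(x(z(yx)),\xi)&=-\Omega(L_{\xi x}L_xy,z).
\end{align*}
Adding and polarizing in $x$, we get
\begin{equation}\label{EB}
  \Omega(E(y,z;a,b),\xi)=-\Omega(B_\xi(a,b)y,z).
\end{equation}
This leads to the following lemma.

\begin{lemma}\label{identities}
The map $\alpha$ is admissible if and only if \eqref{I} holds. In that case,
for $x,y,z\in T$ and $\xi\in N$, we have on $V$
\begin{equation}\label{A}
  L_{x^3}=3[L_x,A_{x^2}]-2L_x^3,
\end{equation}
and on $T$
\begin{gather}
  \{A_\xi,A_{yz}\}=-\{L_y,L_{\xi z}\}-\{L_z,L_{\xi y}\},\label{B}\\
  L_yL_zA_\xi+A_{yz}A_\xi+A_{(\xi y)z}+A_\xi L_zL_y+L_{\xi z}L_y+L_{\xi y}L_z=0.\label{C}
\end{gather}
Moreover the derivative of $x\mapsto x^4$ in the direction $y$ is
$4\,x(x^2y)$.
\end{lemma}

\begin{proof}
An element of $\spa(V)$ which exchanges $T$ and $N$ is determined by its
restriction to $T$. Both sides of \eqref{adm} and of \eqref{A} are of this
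kind. Restricted to $T$, the first equation is $E=0$ and the second is
\eqref{I}. Equation \eqref{B} follows from \eqref{EB}. Equation \eqref{C} is
$B_\xi(y,w)z=0$, read as an identity between operators applied to $w\in T$.
Finally the derivative of $x^4$ is $x^3y+x(x^2y)+2\,x(x(xy))$, and we apply
\eqref{I}.
\end{proof}

\section{Examples obtained by doubling}\label{sec:ex}

We construct here admissible maps $\alpha$. By Theorem~\ref{main}, whose
proof does not use this section, each of them defines an extrinsic symplectic
symmetric space. Recall that the transvection algebra is $R(T,T)\oplus T$,
with $[[x,y],z]=R(x,y)z$ up to a sign convention. Its nilpotency class is
therefore at least $2k+1$ as soon as some product of $k$ curvature operators
is nonzero.

Let $V_0=T_0\oplus N_0$ be a graded algebra. On $V=V_0\oplus V_0^*$ put
\[
  \Omega(u+\varphi,v+\psi)=\varphi(v)-\psi(u),\qquad
  T=T_0\oplus T_0^*,\qquad N=N_0\oplus N_0^*,
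\]
and extend the product by $(u\varphi)(v)=-\varphi(uv)$ and $\varphi\psi=0$,
for $u,v\in V_0$ and $\varphi,\psi\in V_0^*$. Then $V$ is a graded algebra
and $\Omega(uv,w)$ is totally symmetric on $V$. We call $V$ the \emph{double}
of $V_0$. It is a skew analogue of Bordemann's $T^*$-extension \cite{B}.

\begin{lemma}\label{double}
If $V_0$ satisfies \eqref{I} and \eqref{B}, its double is admissible. If in
addition $T_0T_0=N_0$ and no nonzero element of $N_0$ annihilates $T_0$, then
$TT=N$.
\end{lemma}

\begin{proof}
Given $x_1,\dots,x_4\in T$ and $\xi\in N$, we must show that the four numbers
$t_i=\Omega(\Phi(x_j,x_k,x_l;x_i),\xi)$, where $\{i,j,k,l\}=\{1,2,3,4\}$, are
equal. We may take each of the five arguments in $V_0$ or in $V_0^*$. Now
$V_0$ is an isotropic subalgebra and $V_0^*$ is an isotropic ideal of square
zero. So the $t_i$ vanish unless exactly one argument lies in $V_0^*$. If
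this argument is $\xi$, they are equal by \eqref{I} in $V_0$. If it is $x_4$,
say, then \eqref{EPhi} and \eqref{EB} give, for $\{i,j,k\}=\{1,2,3\}$,
\[
  t_4-t_i=-\Omega(B_\xi(x_j,x_k)x_i,x_4),
\]
which is zero by \eqref{B} in $V_0$. For the last assertion, note that
$T_0T_0^*$ is spanned by the linear forms $\xi\mapsto\varphi(\xi x)$ on $N_0$.
\end{proof}

For a first example, let $T_0$ have basis $e_1,e_3,e_5$ and $N_0$ have basis
$e_2,e_4,e_6$, the nonzero products being
\[
  e_1e_j=e_{j+1}\quad(1\le j\le5),\qquad e_2e_3=-\tfrac12e_5,\qquad
  e_3e_3=-\tfrac72e_6 .
\]
Indices add under multiplication. Hence the symmetry of $\Phi$ and the
vanishing of $B$ reduce to the two equalities
\begin{gather*}
  \Phi(e_1,e_1,e_1;e_3)=-\tfrac32e_6=2e_6+e_3e_3=\Phi(e_1,e_1,e_3;e_1),\\
  B_{e_2}(e_1,e_1)e_1=4\,e_2e_3+2e_5=0 .
\end{gather*}
The double is thus admissible, and $e_1^6=e_6\neq0$. So the geodesic
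$\exp(tX_{e_1})\cdot0=\sum_{j\ge1}t^je_1^j/j!$ has degree $6$.

The quotient $V_0/\RR e_6$ satisfies all the hypotheses of
Lemma~\ref{double}. In its double, $e_1^4\ne0$ and
$A_{e_2}^2e_1=-\frac12e_5$. The operator $J:y\mapsto R(y,e_1)e_1$ on $T$
equals $A_{e_2}-L_{e_1}^2$. Its $\Omega$-adjoint is $-A_{e_2}-L_{e_1}^2$,
whose square sends $e_1$ to $e_5$. Hence $J^2\neq0$, and we have proved:

\begin{proposition}\label{small}
There is an extrinsic symplectic symmetric space with a geodesic of degree
$6$. There is a full one, of dimension $6$ in $\RR^{10}$, for which $x^4$ is
not identically zero, some shape operator has nonzero square, and the
transvection group has nilpotency class at least $5$.
\end{proposition}

The second space is not among the intersections of quadrics of
\cite[Theorem~2.1]{CGRS}, because the shape operators of those anticommute.

Our next examples use the classical device of Grassmann envelopes, the model
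being the Lie superalgebra $\operatorname{osp}(1|2)$. Let $k\ge1$ and let
$\Gamma$ be the Grassmann algebra on $\theta_1,\dots,\theta_{2k+1}$. Let
$T_0=\Gamma_{\rm odd}\otimes\RR^2$, and let $N_0$ be spanned by the monomials
of positive even degree. Put
\[
  (a,b)(c,d)=ad-bc,\qquad \xi(a,b)=(\xi a,\xi b).
\]
The first product is commutative because $a,b,c,d$ are odd. Let $x=(a,b)$ and
$y=(c,d)$. Each term of \eqref{I} is cubic in $a,b$ and so vanishes. Also
$x^2y=2(abc,abd)$ and $(xy)x=-(abc,abd)$, whence
\[
  B_\xi(x,x)y=2\,\xi\bigl(x^2y+2(xy)x\bigr)=0 .
\]
Clearly $T_0T_0=N_0$. As the number of generators is odd, no nonzero element
of $N_0$ annihilates $T_0$. So the double is admissible and full.

For $\xi=\theta_1\theta_2+\dots+\theta_{2k-1}\theta_{2k}$ we have
$A_\xi^k\ne0$. For odd $a,b,c$ and $u,v,w\in\RR^2$,
\[
  R(a\otimes u,b\otimes v)(c\otimes w)
  =abc\otimes\bigl(\det(v,w)\,u+\det(u,w)\,v\bigr).
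\]
Thus $R(T_0,T_0)$ restricts on $T_0$ to the Lie algebra
$N_0\otimes\sla(2,\RR)$, which acts faithfully. Some product of $k$ of its
elements is nonzero. Its $j$-th derived algebra is
$N_0^{2^j}\otimes\sla(2,\RR)$, the power being taken in $\Gamma$, and this is
nonzero when $2^j\le k$. We obtain:

\begin{theorem}\label{large}
For every $k\geq1$ there is a full extrinsic symplectic symmetric space of
codimension $2(4^k-1)$ which has a shape operator with $A_\xi^k\neq0$, and
whose transvection group has nilpotency class at least $2k+1$ and derived
length greater than $\log_2k$.
\end{theorem}

\section{The equations along one tangent vector}\label{sec:one}

From now on $\alpha$ is admissible. In contrast with Theorem~\ref{large}, the
operators built from a single vector $x\in T$ satisfy universal relations. Put
\[
  L=L_x,\qquad K=L_{x^3},\qquad s=A_{x^2}|_T,\qquad \ell=L^2|_T .
\]
With respect to $\Omega$, the operator $s$ is skew and $\ell$ is
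self-adjoint.

\begin{lemma}\label{one}
On $T$ we have
\begin{gather}
  s^2=3s\ell-3\ell s+4\ell^2,\label{R1}\\
  A_{x^4}=2(s\ell+\ell s),\label{R2}\\
  L(s^2+s\ell+\ell s)=0,\label{R3}
\end{gather}
and every product of three factors taken from $\{s,\ell\}$ is zero. In
particular $x^7=0$ and $L_x^7=0$, and the operators $L_x$ and $A_{x^2}$
generate a nilpotent associative algebra of endomorphisms of $V$.
\end{lemma}

\begin{proof}
\emph{Degree four in $x$.} By \eqref{A}, $K=L(3s-2\ell)$ on $T$ and
$K=-(3s+2\ell)L$ on $N$. Hence, on $T$,
\[
  LK=3\ell s-2\ell^2,\qquad KL=-3s\ell-2\ell^2 .
\]
Take $\xi=x^2$ and $y=z=x$. Then \eqref{B} reads $LK+KL=-s^2$, which is
\eqref{R1}. Equation \eqref{C} reads $\ell s+s^2+A_{x^4}+s\ell+2KL=0$, and
with \eqref{R1} this gives \eqref{R2}. Since $sx=\ell x=x^3$, applying
\eqref{R2} to $x$ gives $x^2x^3=-\frac12x^5$.

\emph{Degree five.} Our identities are polynomial in $x$, so we may
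differentiate them along the vector field $x\mapsto x^3$ on $T$. Call this
derivation $\delta$. Then $\delta L=K$ and $\delta(x^2)=2x^4$, so that
\begin{gather*}
  \delta s=4(s\ell+\ell s),\qquad \delta\ell=-s^2,\\
  \delta(x^3)=x^3x^2+2x^5=\tfrac32x^5,\qquad
  \delta(x^4)=4\,x(x^2x^3)=-2x^6 .
\end{gather*}
On the other hand $D=[L,K]$ is a derivation of $V$, equal to
$3(s\ell+\ell s)$ on $T$. Thus $Dx=\frac32x^5=\delta(x^3)$, and therefore
$\delta K=L_{Dx}=[D,L]$. On $T$ the two ends of this equality are
\begin{align*}
  \delta K&=L\bigl((3s-2\ell)^2+3\,\delta s-2\,\delta\ell\bigr)
           =L(11s^2+6s\ell+6\ell s+4\ell^2),\\
  [D,L]&=2LKL-KL^2-L^2K=L(-9s\ell-3\ell s).
\end{align*}
By \eqref{R1} their difference is $12L(s^2+s\ell+\ell s)$. This proves
\eqref{R3}.

\emph{Degree six.} Put $a_\pm=\ell s^2\pm s^2\ell$ and
$b_\pm=\ell^2s\pm s\ell^2$. Multiplying \eqref{R3} on the left by $L$, and
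then taking the adjoint, we get
\[
  \ell s^2+\ell s\ell+\ell^2s=0,\qquad s^2\ell-\ell s\ell-s\ell^2=0 .
\]
The difference and the sum of these equations are
\begin{equation}\label{six1}
  a_-+b_++2\ell s\ell=0,\qquad a_++b_-=0 .
\end{equation}
The anticommutator and the commutator of \eqref{R1} with $s$ give
\begin{equation}\label{six2}
  2s^3=4b_+-3a_-,\qquad 6s\ell s-3a_++4b_-=0 .
\end{equation}
Its commutator and anticommutator with $\ell$ give
\begin{equation}\label{six3}
  a_-=6\ell s\ell-3b_+,\qquad 8\ell^3=a_++3b_- .
\end{equation}
Since $D(x^2)=3x^6$, we have $3A_{x^6}=[D,s]=3a_-$ on $T$. So applying
$\delta$ to \eqref{R2} and to \eqref{R1} gives
\begin{equation}\label{six4}
  2s^3=a_-+4b_++8\ell s\ell,\qquad 2s\ell s+2a_++3b_-=0 .
\end{equation}

Consider first the left-hand equations. By \eqref{six2} and \eqref{six4},
$a_-=-2\ell s\ell$. Then $b_+=0$ by \eqref{six1}, and $a_-=6\ell s\ell$ by
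\eqref{six3}. Hence $a_-=b_+=\ell s\ell=s^3=0$. In the right-hand equations,
substituting $a_+=-b_-$ gives $6s\ell s+7b_-=0$ and $2s\ell s+b_-=0$. Hence
$s\ell s=b_-=a_+=\ell^3=0$. All eight products therefore vanish.

Finally, $A_{x^2}$ vanishes on $N$ and has its image in $T$. So a word in $L$
and $A_{x^2}$, restricted to $T$ or to $N$, is either zero or a word in $s$
and $\ell$ with at most one extra factor $L$ at each end. This gives the last
assertions.
\end{proof}

\section{The situation in arbitrary codimension}\label{sec:main}

\begin{theorem}\label{main}
The connected extrinsic symplectic symmetric spaces $M\subset T\oplus N$ with
$0\in M$ and $T_0M=T$ are exactly the graphs
\[
  \Sigma_\alpha=\Bigl\{\,x+\tfrac12\,\alpha(x,x)
  -\tfrac18\,\alpha\bigl(x,A_{\alpha(x,x)}x\bigr)\ \Big|\ x\in T\Bigr\},
\]
where $\alpha$ runs over the symmetric bilinear maps $T\times T\to N$
satisfying \eqref{I}. Moreover:
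\begin{enumerate}
\item $\Sigma_\alpha$ and $\Sigma_{\alpha'}$ are isomorphic if and only if
$\alpha$ and $\alpha'$ are conjugate under $\Sp(T)\times\Sp(N)$.
\item Every geodesic of $\Sigma_\alpha$ is a polynomial curve of degree at
most $6$.
\item The group $G_1$ is unipotent. Both $G_1$ and the transvection group are
nilpotent of class at most $4p+1$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{small}, neither the degree of the graph nor that of the
geodesics can be lowered. The proof rests on two lemmas.

\begin{lemma}\label{orbit}
If $\alpha$ is admissible, then $G_1\cdot0=\Sigma_\alpha$.
\end{lemma}

\begin{proof}
The set $\Sigma_\alpha$ is the graph of $F(x)=\frac12x^2-\frac18x^4$. With
the notation of section~\ref{sec:one}, Lemma~\ref{identities} and \eqref{R2}
give, on $T$,
\[
  dF_x=L\bigl(1-\tfrac12s\bigr),\qquad
  A_{F(x)}=\tfrac12s-\tfrac14(s\ell+\ell s).
\]
By Lemma~\ref{one}, $A_{F(x)}$ is nilpotent and
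\[
  dF_x\circ(1+A_{F(x)})
  =L-\tfrac14L(s^2+s\ell+\ell s)+\tfrac18Ls(s\ell+\ell s)=L .
\]
At the point $x+F(x)$, the field $X_z$ has component $(1+A_{F(x)})z$ in $T$
and component $Lz$ in $N$. It is thus tangent to $\Sigma_\alpha$. Since
$1+A_{F(x)}$ is invertible, these fields span the tangent space of
$\Sigma_\alpha$ at every point.

As $\Sigma_\alpha$ is a closed submanifold, it is preserved by the flows of
the $X_z$, and these generate $G_1$. All orbits of $G_1$ in $\Sigma_\alpha$
are open, and $\Sigma_\alpha$ is connected. So there is only one orbit.
\end{proof}

\begin{lemma}\label{unipotent}
If $\alpha$ is admissible, any product of $4p$ operators $L_x$, $x\in T$,
vanishes on $N$, and any product of $4p+1$ of them vanishes on $V$.
\end{lemma}

\begin{proof}
By \eqref{adm}, $\mathcal H=L_T+[L_T,L_T]$ is a Lie algebra. Each $L_x$ is
nilpotent by Lemma~\ref{one}, so $\Tr(L_xL_y)=0$ by polarization. For
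$D\in[L_T,L_T]$ we have $\Tr(L_xD)=0$, because $L_xD$ exchanges $T$ and $N$,
and
\[
  \Tr([L_x,L_y]D)=\Tr(L_x[L_y,D])=-\Tr(L_xL_{Dy})=0 .
\]
By Cartan's criterion $\mathcal H$ is solvable, and by Lie's theorem it is
triangular in some basis of $V\otimes\CC$. The $L_x$, being nilpotent, are
then strictly triangular.

It follows that the operators $L_xL_y|_N$ generate a nilpotent associative
algebra $\cE$. Since $\dim N=2p$, we have $\cE^{2p}=0$. This is the first
assertion, and the second follows from $L_xT\subset N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{known} and Lemmas~\ref{identities} and~\ref{orbit}, every
$M$ as in the statement is a graph $\Sigma_\alpha$. Conversely let $\alpha$
satisfy \eqref{I}. The graph $\Sigma_\alpha$ has tangent space $T$ and second
fundamental form $\alpha$ at $0$, and $S_0$ preserves it because $F$ is even.
By Lemma~\ref{orbit}, $G_1$ acts transitively on it by affine symplectic
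maps. So all its tangent spaces are symplectic, and it is preserved by all
the symmetries $S_{g\cdot0}=gS_0g^{-1}$.

An isomorphism between two such graphs can be made to fix $0$, by
homogeneity. It then lies in $\Sp(T)\times\Sp(N)$ and intertwines the second
fundamental forms. The converse is clear, and this proves 1.

The geodesics through $0$ are $\exp(tX_x)\cdot0=\sum_{j\ge1}t^jx^j/j!$, and
$x^7=0$. With homogeneity this proves 2.

View the $X_z$ as matrices acting on $V\oplus\RR$. The product
$X_{z_1}\cdots X_{z_m}$ has linear part $L_{z_1}\cdots L_{z_m}$ and
translation part $L_{z_1}\cdots L_{z_{m-1}}z_m$. By Lemma~\ref{unipotent} it
vanishes for $m=4p+2$. This proves 3 for $G_1$, and the transvection group is
a quotient of $G_1$.
\end{proof}

In \cite{KS}, an \emph{extrinsic symplectic immersion} is a symplectic
immersion of a symmetric space into $V$ which intertwines each symmetry with
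the reflection in the corresponding affine normal space.

\begin{corollary}
An extrinsic symplectic immersion of a connected symmetric space is an
embedding with closed image, and the space is diffeomorphic to $\RR^{2n}$.
\end{corollary}

\begin{proof}
By \cite[\S3]{KS}, such an immersion is, up to an affine symplectic map, an
equivariant local diffeomorphism of a homogeneous space onto the orbit
$G_1\cdot0$ defined by an admissible $\alpha$. It is therefore a covering of
$\Sigma_\alpha$, which is simply connected.
\end{proof}

\section{Products of shape operators}\label{sec:shape}

Given a basis $f_1,\dots,f_{2p}$ of $N$, where $p\geq1$, write
$C_i=A_{f_i}$. Theorem~4.1 of \cite{CGRS} states that for $p=1$ either the
space is flat or all $C_iC_j$ vanish. This fails for $p=2$ by
Proposition~\ref{small}. By Theorem~\ref{large} it cannot be repaired by
taking products of any fixed length. The following statements hold in every
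codimension.

\begin{theorem}\label{shape}
Let $\alpha$ be admissible.
\begin{enumerate}
\item There is a basis of $N$ such that $C_iC_j=0$ whenever $i+j\le2p+1$.
\item If $A_\xi$ has rank at least $4p$ for every nonzero
$\xi\in N\otimes\CC$, then $C_iC_j=0$ for all $i,j$.
\item The operators $L_x$ and $A_\xi$, for $x\in T$ and $\xi\in TT$, generate
a nilpotent associative algebra. In particular, the shape operators of a full
space are strictly triangular in a common basis of $T$.
\end{enumerate}
\end{theorem}

Fullness is needed in the last sentence: for a flat space, such as the graph
of a single quadratic form, a shape operator may be any element of
$\spa(T)$. In the proof we use the formula
\begin{equation}\label{dual}
  \Omega(A_\xi A_\eta y,x)=\Omega(L_xL_y\eta,\xi),
\end{equation}
and we write \eqref{I} in the form
\begin{equation}\label{IN}
  (3L_xL_y-L_yL_x)\,x^2=2L_x^2(xy).
\end{equation}

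\begin{proof}[Proof of 1]
The nilpotent algebra $\cE$ of Lemma~\ref{unipotent} is stable under taking
$\Omega$-adjoints. Choose $f_1\neq0$ in $N$ with $\cE f_1=0$. Then
$\cE N\subset f_1^\perp$. By induction, applied to $f_1^\perp/\RR f_1$, there
is a complete flag $(N_j)$ of $N$ with $N_j^\perp=N_{2p-j}$ and
$\cE N_j\subset N_{j-1}$. In an adapted basis,
$\Omega(L_xL_yf_j,f_i)=0$ for $i+j-1\le2p$. We conclude by \eqref{dual}.
\end{proof}

For $p=1$ this quickly gives back the theorem of \cite{CGRS}, since only
$C_2^2$ remains to be considered. We have $L_xL_yf_1=0$ and
$L_xL_yf_2=\beta(x,y)f_1$, where $\beta$ is skew by \eqref{dual}. If $q(x)$
is the $f_2$-coordinate of $x^2$, then \eqref{IN} reads $4q(x)\beta(x,y)=0$.
So either $q=0$, in which case $\alpha$ takes values in a line and the space
is flat, or $\beta=0$ and $C_2^2=0$.

\begin{proof}[Proof of 2]
We work over $\CC$. The map $\xi\mapsto A_\xi$ is injective, so $TT=N$. Let
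$q_1,\dots,q_{2p}$ be the coordinates of $x\mapsto x^2$, and let $Z\subset T$
be their common zero set. The differential $2L_x:T\to N$ of this map fails to
be onto exactly when $A_\xi x=0$ for some $\xi\ne0$. By hypothesis the set
$Y$ of such $x$ has dimension at most
\[
  (2p-1)+(2n-4p)<2n-2p,
\]
whereas every component of $Z$ has dimension at least $2n-2p$. So
$Z\setminus Y$ is dense in $Z$, and the $q_i$ define a generically reduced
complete intersection. Hence they form a regular sequence and generate a
radical ideal \cite[Chapter~18]{E}.

For $x\in Z\setminus Y$, equation \eqref{IN} gives $L_x^2|_N=0$. The matrix
entries of $L_x^2|_N$ are therefore linear combinations of the $q_i$. In
other words, $L_x^2\eta=\mu(x^2,\eta)$ for all $x\in T$ and $\eta\in N$, with
$\mu:N\times N\to N$ bilinear. Then
$L_xL_y\eta=\mu(xy,\eta)+\frac12[L_x,L_y]\eta$, and \eqref{IN} says that
\begin{equation}\label{syz}
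  \mu(xy,\eta)-\mu(\eta,xy)+[L_x,L_y]\eta=0
\end{equation}
when $\eta=x^2$. For fixed $y$, this is a relation between the $q_i$ whose
coefficients are linear in $x$. A regular sequence of quadrics has no nonzero
relation of this kind \cite[Chapter~17]{E}. So \eqref{syz} holds for all
$\eta$.

Separating the parts of \eqref{syz} which are symmetric and skew in $x,y$, we
see that $\mu$ is symmetric and that $[L_x,L_y]|_N=0$. But
$\Omega(\mu(x^2,\eta),\xi)=-\Omega(x\eta,x\xi)$ is skew in $\eta,\xi$. As in
\cite[Lemma~2.3]{CGRS}, a trilinear form which is symmetric in its first two
arguments and skew in its last two is zero. Thus $\mu=0$ and $L_xL_y|_N=0$,
and we conclude by \eqref{dual}.
\end{proof}

For assertion 3 we follow the scheme of Albert's proof that solvable Jordan
algebras are nilpotent \cite{A}. Call a subspace $P\subset T$ \emph{closed}
if $(PP)P\subset P$, and put $\cS(P)=L_P+A_{PP}$. We show by induction on
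$\dim P$ that, for $P$ closed, $\cS(P)$ generates a nilpotent algebra of
endomorphisms of $V$. The case $P=T$ is assertion 3.

Let $P\ne0$ be closed. By Lemma~\ref{unipotent}, $(PP)P=L_PL_PP$ is a proper
subspace of $P$. Write $P=Q\oplus\RR x$ with $(PP)P\subset Q$. Then $Q$ is
closed, so the induction hypothesis applies to it. The space
$\cD=[L_P,L_P]=[L_Q,L_P]$ is a Lie algebra of nilpotent derivations of $V$,
and $\cD P\subset Q$. Hence
\begin{equation}\label{normal}
  [\cD,L_P]\subset L_Q,\qquad [\cD,\cS(Q)]\subset\cS(Q),\qquad
  [\cD,A_{PP}]\subset A_{PQ}.
\end{equation}

Let $U=U_T\oplus U_N$ be a nonzero quotient of $V$ by a graded subspace
stable under $\cS(P)$. It suffices to show that the common kernel of $\cS(P)$
in every such $U$ is nonzero. Indeed this kernel is graded, so we can divide
by it and repeat. Let $U_1$ be the common kernel in $U$ of $L_Q$, $A_{PQ}$
and $\cD$; it is a graded subspace.

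\begin{lemma}\label{step1}
$U_1\neq0$.
\end{lemma}

\begin{proof}
The common kernel $U_0$ of $\cS(Q)$ in $U$ is nonzero by induction. It is
graded, and stable under $\cD$ by \eqref{normal}. If $U_0\cap U_N\ne0$,
Engel's theorem gives a nonzero vector of this space killed by $\cD$. That
vector lies in $U_1$, because the shape operators vanish on $U_N$.

So assume $U_0\subset U_T$. Let $v\in U_0$, $\xi\in PQ$ and $y,z\in Q$; note
that $\xi y,\xi z\in Q$. Equation \eqref{B} gives $A_{yz}A_\xi v=0$, and then
\eqref{C} gives $L_yL_zA_\xi v=0$. Thus $L_zA_\xi v$ lies in
$U_0\cap U_N=0$. This shows that $U_0$ is stable under $A_{PQ}$.

For $y\in P$ and $c\in Q$, the operators $\{L_y,L_c\}$ and $[L_c,L_y]$ agree
on $U_0$. So, by \eqref{B}, the anticommutator of two elements of $A_{PQ}$
acts on $U_0$ as an element of $\cD$. In particular the elements of $A_{PQ}$
are nilpotent on $U_0$. Together with \eqref{normal}, this shows that
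$\cD\cup A_{PQ}$ restricts on $U_0$ to a set of nilpotent operators which
contains the commutator or the anticommutator of any two of its elements. By
Jacobson's theorem on weakly closed sets \cite[Chapter~II, \S2]{J}, such a
set generates a nilpotent associative algebra. It therefore kills a nonzero
vector of $U_0$.
\end{proof}

\begin{lemma}\label{step2}
$U_1$ is stable under $L_x$ and $A_{x^2}$.
\end{lemma}

\begin{proof}
The common kernel $U_2\supset U_1$ of $L_Q$ and $\cD$ is stable under $L_x$,
because $[L_Q,L_x]\subset\cD$ and $[\cD,L_x]\subset L_Q$. Hence any product
of elements of $L_P$ with at least one factor in $L_Q$ vanishes on $U_2$.

Let $v\in U_1$, $b\in P$ and $c\in Q$. Polarize \eqref{A} at $(x,b,c)$ and
apply it to $v$. The left side and the cubic terms give zero, so
\[
  \bigl([L_x,A_{bc}]+[L_b,A_{xc}]+[L_c,A_{xb}]\bigr)v=0,
\]
that is,
\[
  A_{bc}L_xv+A_{xc}L_bv=L_cA_{xb}v .
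\]
The left side lies in $U_T$ and the right side in $U_N$, so both vanish.
Taking $b\in Q$ gives $A_{QQ}L_xv=0$. Taking $b=x$ gives $A_{xQ}L_xv=0$ and
$L_QA_{x^2}v=0$. Since $L_xv\in U_2$, it follows that $L_xv\in U_1$.

By \eqref{normal} we also have $\cD A_{x^2}v=0$. It remains to check that
$A_\xi A_{x^2}v=0$ for $\xi\in PQ$, and for this we may take $v\in U_T$. Then
\eqref{B} gives $A_\xi A_{x^2}v=-2\{L_x,L_{\xi x}\}v$, which is zero because
$\xi x\in Q$. So $A_{x^2}v\in U_1$.
\end{proof}

\begin{proof}[Proof of 3]
By Lemmas~\ref{one}, \ref{step1} and~\ref{step2}, some nonzero vector of
$U_1$ is killed by $L_x$ and $A_{x^2}$. Since $P=Q+\RR x$ and
$PP=PQ+\RR x^2$, it is killed by all of $\cS(P)$. This completes the
induction.
\end{proof}

\end{document}
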